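\documentclass{article}

\usepackage{natbib,hyperref}
\usepackage{proof,amsmath,amssymb,amsthm}

\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\SLC}{\mathrm{SLC}^{\U}_\Sigma}
\newcommand{\Lo}{\mathrm{L}^{\circ}}
\newcommand{\Lang}{\mathcal{L}(\Sigma)}
\newcommand{\CFL}{\mathrm{CFL}}
\newcommand{\BLIN}{\mathrm{BLIN}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\COPY}{\mathrm{COPY}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sem}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Generative Power of Subexponentials\\ in the Lambek Calculus}
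\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovich, Kuznetsov, Nigam, and Scedrov proved that the Lambek calculus with subexponentials is decidable exactly when no subexponential allows contraction, and asked which languages its grammars generate in that case. We classify all subexponential signatures for the multiplicative calculus. Without exchange and contraction, the answer depends on one number $\delta$, computed from the order on the labels and the set of labels that allow weakening. If $\delta=0$, the grammars generate exactly the context-free languages. If $\delta=1$, they generate more, but only polynomial-time languages. If $\delta\ge2$, they generate NP-complete languages, and four modalities with no structural rules at all suffice for the whole of nondeterministic linear time. With exchange but no contraction, every signature gives the same class. We characterise it by branching rewriting systems and place it between $\NTIME(n)$ and $\NTIME(n\log n)$. These results determine exactly when Pentus' theorem holds for subexponentials. They also show that every signature that can describe copying can describe an NP-complete language.
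\end{abstract}

\section{Introduction}\label{S:intro}

The calculus of \citet{Lambek} is a logic without structural rules that underlies the type-logical approach to syntax. \citet{Pentus} proved that its grammars generate only context-free languages, which is too little for natural language. A traditional remedy is to borrow the exponential of linear logic \citep{Girard} and let a modality license selected structural rules. The permutation modality of \citet{Barry} is an early example.

\citet{KKNS} gave a uniform account of such extensions, using the subexponentials of \citet{NigamMiller}. Their calculus depends on a \emph{signature}: a preordered set of labels, each with its own choice among weakening, contraction, and exchange. If some label allows contraction, the calculus is undecidable and its grammars generate all recursively enumerable languages. Otherwise the multiplicative calculus is NP-complete, and they left open which languages are generated.

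The complexity of the calculus does not answer this question, since the plain Lambek calculus is also NP-complete. In particular, it does not tell whether some signature is \emph{mildly context-sensitive} in the sense of \citet{Joshi}. That would require describing cross-serial dependencies, such as copying, while keeping parsing polynomial.

Several neighbouring results are known. Pentus' theorem extends to the unit constant \citep{Kuznetsov} and to bracket modalities \citep{Kanazawa}. Grammars over the \emph{non-associative} calculus with S4 axioms are context-free \citep{Plummer}. In the other direction, \citet{Emms} showed that a permutation modality leads outside the context-free languages. \citet{Pshenitsyn} characterised fully commutative Lambek grammars by linear-size runs of branching vector addition systems. Most recently, \citet{Moot} adapted another construction of Pshenitsyn to a range of type-logical grammars, including multimodal grammars with a permutation modality. He shows that they generate all languages of linear-time context-sensitive grammars. These form a proper subclass of $\NTIME(n)$ containing NP-complete languages \citep{Book}, so NP-hardness in the presence of exchange is essentially known. The upper bound that Moot gives for multimodal grammars is the class of context-sensitive languages.

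This paper treats all signatures without contraction. The main results are these.
\begin{enumerate}
\item We give a necessary and sufficient condition on the signature for all generated languages to be context-free. Assuming $\mathrm P\ne\mathrm{NP}$, we give another one for all of them to be in P. The two conditions differ.
\item We show that promotion alone is a source of generative power. Four modalities without structural rules generate every language in $\NTIME(n)$.
\item We determine exactly the class generated when exchange is available. It does not depend on the signature, contains $\NTIME(n)$, and is contained in $\NTIME(n\log n)$.
\item We conclude that, unless $\mathrm P=\mathrm{NP}$, no signature combines copying with polynomial parsing.
\end{enumerate}

Section~\ref{S:prelim} contains the definitions and the classification theorem. In Section~\ref{S:tame} we prove context-freeness and polynomial parsing where they hold. Section~\ref{S:sync} shows that they fail for the remaining signatures without exchange, and Section~\ref{S:ntime} strengthens this to the lower bound $\NTIME(n)$. Exchange is treated in Section~\ref{S:exchange}. Section~\ref{S:future} lists what remains open.

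\section{Lambek Grammars with Subexponentials}\label{S:prelim}

We follow \citet{KKNS}. A \emph{signature} is a tuple $\Sigma=\langle\Ic,\preceq,\Wc,\Cc,\Ec\rangle$. Here $\Ic$ is a finite preordered set of labels, and $\Wc,\Cc,\Ec$ are upward closed subsets with $\Wc\cap\Cc\subseteq\Ec$. Labels that lie below each other are interchangeable in all rules, so we assume that $\preceq$ is a partial order.

Formulae are built from variables and $\U$ by $\cdot$, $\BS$, $\SL$, and ${!}^s$ for $s\in\Ic$. Antecedents may be empty. The calculus $\SLC$ has the axioms $p\to p$ and ${}\to\U$ and the following rules:
$$
\infer[(\cdot\to)]{\Gamma_1,A\cdot B,\Gamma_2\to C}{\Gamma_1,A,B,\Gamma_2\to C}
\qquad
\infer[(\to\cdot)]{\Gamma_1,\Gamma_2\to A\cdot B}{\Gamma_1\to A&\Gamma_2\to B}
$$
$$
\infer[(\BS\to)]{\Gamma_1,\Pi,A\BS B,\Gamma_2\to C}{\Pi\to A&\Gamma_1,B,\Gamma_2\to C}
\qquad
\infer[(\to\BS)]{\Pi\to A\BS B}{A,\Pi\to B}
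$$
$$
\infer[(\SL\to)]{\Gamma_1,B\SL A,\Pi,\Gamma_2\to C}{\Pi\to A&\Gamma_1,B,\Gamma_2\to C}
\qquad
\infer[(\to\SL)]{\Pi\to B\SL A}{\Pi,A\to B}
$$
$$
\infer[(\U\to)]{\Gamma_1,\U,\Gamma_2\to C}{\Gamma_1,\Gamma_2\to C}
\qquad
\infer[({!}\to)]{\Gamma_1,{!}^sA,\Gamma_2\to C}{\Gamma_1,A,\Gamma_2\to C}
$$
$$
\infer[(\to{!}),\text{ if all }s_j\succeq s]{{!}^{s_1}A_1,\dots,{!}^{s_k}A_k\to{!}^sB}{{!}^{s_1}A_1,\dots,{!}^{s_k}A_k\to B}
$$
The last two rules are \emph{dereliction} and \emph{promotion with label $s$}. There are also three structural rules, which act on the antecedent when passing from premise to conclusion. If $s\in\Wc$, a formula ${!}^sA$ may be inserted anywhere (weakening). If $s\in\Ec$, it may be moved anywhere (exchange). If $s\in\Cc$, either of two occurrences of it may be deleted (contraction).

We use three facts from \citet[Sections 2 and 5]{KKNS}. Every sequent $A\to A$ is derivable. The cut rule is admissible. A sequent is derivable if and only if its standard translation is derivable, with cut, in cyclic linear logic with subexponentials. We write $A\equiv B$ if $A\to B$ and $B\to A$ are derivable; this is a congruence.

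A \emph{grammar} over an alphabet $\Af$ assigns to each letter a finite set of formulae, its \emph{types}, and has a goal formula $H$. It generates $x_1\dots x_n$ if $A_1,\dots,A_n\to H$ is derivable for some types $A_i$ of $x_i$. Let $\Lang$ be the class of generated languages. Throughout, we disregard the empty word when comparing languages. None of the grammars constructed below uses $\U$, so all our results also hold for the calculus without the unit. Every context-free language has a grammar without modalities \citep{BGS}; hence $\CFL\subseteq\Lang$.

The classification needs two further notions. For $t\in\Ic$ put
$$N_t=\{s\in\Ic\setminus\Wc\mid s\preceq t\}.$$
The \emph{degree} $\delta(\Sigma)$ is the maximum, over $t\in\Ic$ and $c\in N_t$, of the number of elements of $N_t$ incomparable with $c$. It is $0$ if all $N_t$ are empty. Chains and antichains have degree $0$. When $\Wc=\varnothing$, two incomparable labels below a third give degree $1$, and three pairwise incomparable labels below a fourth give degree $2$.

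A \emph{branching rewriting system} has a finite set $Q$ of states, containing $q_0$ and $q_f$, and a finite alphabet $V$, containing $\Af$ and two further letters $\lambda,\rho$. It has finitely many \emph{rewriting rules} $(q,u)\Rightarrow(q',v)$ with $u,v\in V^*$, and \emph{branching rules} $q\Rightarrow(q_1,q_2)$. An \emph{accepting tree} is a finite tree labelled by elements of $Q\times V^*$ in which every node has one of three forms:
\begin{itemize}
\item $(q_f,\eps)$, with no children;
\item $(q,xuy)$, with the child $(q',xvy)$, for a rule $(q,u)\Rightarrow(q',v)$;
\item $(q,x\lambda w\rho y)$, with the children $(q_1,\lambda w\rho)$ and $(q_2,xy)$, for a rule $q\Rightarrow(q_1,q_2)$.
\end{itemize}
A language is in $\BLIN$ if, for some system and some integer $d$, it consists of the words $w\in\Af^+$ for which $(q_0,\lambda w\rho)$ is the root of an accepting tree with at most $d|w|$ nodes.

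Finally, $\NTIME(T)$ means nondeterministic time $O(T)$ on multitape Turing machines, and $\COPY=\{ww\mid w\in\{0,1\}^+\}$.

\begin{theorem}\label{Th:main}
Let $\Sigma$ be a signature.
\begin{enumerate}
\item If $\Cc=\Ec=\varnothing$ and $\delta(\Sigma)=0$, then $\Lang=\CFL$.
\item If $\Cc=\Ec=\varnothing$ and $\delta(\Sigma)=1$, then $\CFL\subsetneq\Lang\subseteq\mathrm P$ and $\COPY\notin\Lang$.
\item If $\Cc=\Ec=\varnothing$ and $\delta(\Sigma)\ge2$, then $\Lang$ contains an NP-complete language and $\Lang\subseteq\BLIN$. If also $\Wc=\varnothing$, then $\NTIME(n)\subseteq\Lang$.
\item If $\Cc=\varnothing$ and $\Ec\ne\varnothing$, then $\Lang=\BLIN$.
\item If $\Cc\ne\varnothing$, then $\Lang$ is the class of recursively enumerable languages.
\end{enumerate}
Moreover, $\NTIME(n)\subseteq\BLIN\subseteq\NTIME(n\log n)$.
\end{theorem}

Item 5 is due to \citet[Sections 7 and 9]{KKNS} and is included to complete the list. The rest follows from Theorems~\ref{Th:tame}, \ref{Th:sync}, \ref{Th:ntime}, \ref{Th:exchange}, and~\ref{Th:time} below.

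\begin{corollary}\label{Cor:mcs}
If all languages in $\Lang$ are multiple context-free, then $\Lang=\CFL$. If $\COPY\in\Lang$, then $\Lang$ contains an NP-complete language.
\end{corollary}

\begin{proof}
Multiple context-free languages have semilinear Parikh images and are closed under intersection with regular languages \citep{Seki}. So Theorem~\ref{Th:sync} gives a language that is not multiple context-free in cases 2 and 3, and an NP-complete language in case 3. These languages lie in $\BLIN$ by Theorem~\ref{Th:exchange}, so they are also generated in cases 4 and 5. By Theorem~\ref{Th:tame}, $\COPY$ is not generated in cases 1 and 2.
\end{proof}

\section{Context-Freeness and Polynomial Parsing}\label{S:tame}

\begin{theorem}\label{Th:tame}
Let $\Cc=\Ec=\varnothing$. If $\delta(\Sigma)=0$, then $\Lang\subseteq\CFL$. If $\delta(\Sigma)\le1$, then $\Lang\subseteq\mathrm P$ and $\COPY\notin\Lang$.
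\end{theorem}

We follow the strategy of \citet{Pentus}, which combines the interpolation lemma of \citet{Roorda} with a binary reduction lemma. That strategy bounds the number of variable occurrences in interpolants. It gives no bound on the number of modalities, so we must also control which strings of modalities occur.

Fix a grammar $G$. The \emph{leaves} of a formula are its occurrences of variables and of $\U$. A \emph{modal path} is the word of labels met on the way from the root of a formula to a leaf. Let every formula of $G$ have at most $m$ leaves and modal paths of length at most $d$. The \emph{box word} of a branch of a derivation lists the labels of the promotions on it, starting from the root.

For a constant $e$, let $K_n$ be the set of words of length at most $en$ that are concatenations of at most $e$ pieces, each piece being a single label or a word over some $N_t$. This set is closed under taking subsequences.

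\begin{lemma}\label{Lm:box}
For a suitable $e\ge d$, every derivable sequent $A_1,\dots,A_n\to H$, where $n\ge1$ and the $A_i$ are types of $G$, has a derivation with all box words in $K_n$.
\end{lemma}

\begin{proof}
Let ${!}^sB$ with $s\in\Wc$ be a subformula of a formula of $G$. Consider the sequences $\Gamma$ of subformulae ${!}^{s'}A$ of formulae of $G$, with $s'\succeq s$, such that $\Gamma\to{!}^sB$ is derivable. By the lemma of \citet{Higman}, a set of words over a finite alphabet has finitely many minimal elements in the subsequence order. Fix a derivation for each minimal $\Gamma$ and each ${!}^sB$. Let $e_0$ bound the sizes of these derivations.

Take a derivation of the given sequent. Replace the subderivation ending in each lowermost promotion with label in $\Wc$ by a fixed derivation followed by weakenings. This is possible because $\Wc$ is upward closed. Every box word now has the form $uu'$, where $u$ is over $\Ic\setminus\Wc$ and $|u'|\le e_0$.

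If $u\ne\eps$, take the principal formula of the topmost promotion counted in $u$ and follow its descendants down to the root. In the conclusion of each promotion counted in $u$, the descendant has the form ${!}^tA$, and the label of that promotion lies in $N_t$. The descendants form an increasing chain of subformulae of one formula of $G$, so at most $d$ distinct ones begin with a modality. Hence $u$ is a concatenation of at most $d$ words, each over some $N_t$.

Finally, in the absence of contraction, distinct promotions introduce distinct modality occurrences of the end sequent. So box words have length $O(n)$.
\end{proof}

Fix this $e$. To deal with weakening and the unit, we use an auxiliary calculus $\Lo$. Its axioms are
$$\U,\dots,\U,p,\U,\dots,\U\to p\qquad\text{and}\qquad\U,\dots,\U\to\U,$$
with any number of units. It has the rules for $\cdot,\BS,\SL$ and dereliction. Its promotion rule allows occurrences of $\U$ in the antecedent, in addition to the usual formulae. Its only other rule is
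$$\infer[\text{, where }s\in\Wc.]{\Gamma_1,{!}^sA,\Gamma_2\to C}{\Gamma_1,\U,\Gamma_2\to C}$$
Every sequent derivable in $\Lo$ is derivable in $\SLC$, where units can be inserted by $(\U\to)$ and removed by cut. Conversely, a unit can be inserted anywhere in the antecedent of the end sequent of an $\Lo$-derivation by carrying it up one branch to an axiom. Therefore each $\SLC$-derivation becomes an $\Lo$-derivation with the same box words.

In an $\Lo$-derivation, an occurrence of an axiom \emph{touches} a formula of the end sequent if one of its formulae is an ancestor of that formula. A formula with $k$ leaves is touched by at most $k$ axioms. A set of formulae of the end sequent \emph{splits} an axiom if the axiom touches both a formula in the set and a formula outside it. The succedent counts as one of the formulae here.

\begin{lemma}\label{Lm:interp}
Let $\pi$ be an $\Lo$-derivation of $\Phi,\Theta,\Psi\to C$, with $\Theta$ nonempty. There are a formula $E$, over the variables of this sequent, and $\Lo$-derivations of $\Theta\to E$ and $\Phi,E,\Psi\to C$ such that:
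\begin{enumerate}
\item the number of leaves of $E$ is at most the number of axioms split by $\Theta$;
\item every modal path of $E$, and every box word of the two new derivations, is a subsequence of a box word of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $\pi$.

{\it Case 1.} An axiom. It is split by $\Theta$. Take $E=p$ if $\Theta$ contains the variable $p$, and $E=\U$ otherwise.

{\it Case 2.} A one-premise rule other than promotion. The ancestors of $\Theta$ form a nonempty segment of the premise. Take its interpolant, and reapply the rule in the one of the two derivations that contains its active formulae.

{\it Case 3.} Promotion with label $s$. If $E'$ is the interpolant in the premise, take $E={!}^sE'$. The first sequent follows by promotion, and the second by dereliction and promotion.

{\it Case 4.} $(\to\cdot)$. If $\Theta$ lies within one premise, take its interpolant there. Otherwise $\Theta=\Theta_1,\Theta_2$, with one nonempty part in each premise. Let $E_1,E_2$ be their interpolants and take $E=E_1\cdot E_2$. The first sequent follows by $(\to\cdot)$, and the second by the original rule and $(\cdot\to)$.

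{\it Case 5.} $(\BS\to)$, with conclusion $\Gamma_1,\Pi,A\BS B,\Gamma_2\to C$; the rule $(\SL\to)$ is symmetric. If $\Theta$ does not contain $A\BS B$, argue as in Case 4. If $\Theta$ contains all of $\Pi,A\BS B$, take the interpolant of the corresponding segment of the right premise, and reapply $(\BS\to)$ in the first derivation.

Otherwise $\Pi=\Pi_1,\Pi_2$ with $\Pi_1$ nonempty, $\Gamma_2=\Gamma',\Gamma''$, and $\Theta=\Pi_2,A\BS B,\Gamma'$. Interpolating $\Pi_1$ in the left premise and $B,\Gamma'$ in the right one gives
$$\Pi_1\to E_1,\qquad E_1,\Pi_2\to A,\qquad B,\Gamma'\to E_2,\qquad\Gamma_1,E_2,\Gamma''\to C.$$
Take $E=E_1\BS E_2$. The middle two sequents yield $\Theta\to E$ by $(\BS\to)$ and $(\to\BS)$. The outer two yield $\Gamma_1,\Pi_1,E,\Gamma''\to C$ by $(\BS\to)$.

In every case the induction hypothesis is used at most once per premise, and each axiom counted there is split by $\Theta$ in $\pi$. This gives statement~1. Only Case 3 adds a modality or a promotion. It prefixes $s$ to the words in statement~2 and also to the box words of the premise. This gives statement~2.
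\end{proof}

\begin{lemma}\label{Lm:binary}
Consider an $\Lo$-derivation of $A_1,\dots,A_k\to C$, where $k\ge3$ and each formula has at most $m$ leaves. Some segment $\Theta$ of the antecedent, of length $2$ or $k-1$, splits at most $m$ axioms.
\end{lemma}

\begin{proof}
Place $A_1,\dots,A_k,C$ in this order at the vertices of a convex polygon. For an axiom $\alpha$, let $S_\alpha$ be the set of vertices it touches.

If $\alpha\ne\beta$, no four distinct vertices, taken in cyclic order, belong alternately to $S_\alpha$ and $S_\beta$. This follows by induction on the derivation. A one-premise rule at most merges two cyclically adjacent vertices. A two-premise rule maps the vertices of its premises, preserving cyclic order, onto two arcs that share only one endpoint, the principal formula.

For each $S_\alpha$ with at least two elements, join its cyclically consecutive elements by edges, using a double edge if $|S_\alpha|=2$. No two edges of the resulting multigraph cross. The number of edges leaving an arc is twice the number of axioms that the arc splits. In particular, all degrees are at most $2m$.

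Extend the diagonals to a triangulation of the polygon. Some vertex $v$ meets no diagonal of the triangulation, so all its edges lead to its two neighbours. Let $v'$ be a neighbour that receives at least half of them. Then at most $\deg v'\le2m$ edges leave $\{v,v'\}$. Let $\Theta$ be this arc or its complement, whichever does not contain $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:tame}]
Let $F_n$ be the set of formulae over the variables of $G$ that have at most $m$ leaves and all modal paths in $K_n$. It contains the formulae of $G$.

For $s\preceq s'$, dereliction and promotion give
$${!}^s{!}^{s'}A\equiv{!}^{s'}A\equiv{!}^{s'}{!}^sA.$$
So a string of modalities over $N_t$ can be shortened to a \emph{reduced} one, in which adjacent labels are incomparable. Let $R_n$ be the set of formulae over the variables of $G$, with at most $m$ leaves, in which each maximal string of modalities consists of at most $e$ pieces. Here a piece is a single label, or a reduced word of length at most $en$ over some $N_t$. Then $H\in R_n$, and each formula of $F_n$ is equivalent to one in $R_n$.

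If $\delta(\Sigma)=0$, reduced words have length at most one, so $R_n$ is a finite set independent of $n$. If $\delta(\Sigma)=1$, a reduced word over $N_t$ is determined by its first letter and its length. Then $R_n$ has polynomially many formulae, each of size $O(n)$, and can be listed in polynomial time.

Define a context-free grammar $G_n$ with nonterminals $R_n$ and start symbol $H$. It has the production $C\Rightarrow AB$ whenever $A,B\to C$ is derivable. It has the production $C\Rightarrow x$ whenever $A\to C$ is derivable for some type $A$ of the letter $x$. By cut, $L(G_n)\subseteq L(G)$.

Every word of $L(G)$ of length $n$ belongs to $L(G_n)$. Indeed, by Lemma~\ref{Lm:box}, its sequent has formulae in $F_n$ and an $\Lo$-derivation with box words in $K_n$. Suppose that a sequent with these two properties has at least three antecedent formulae. By Lemmas~\ref{Lm:interp} and~\ref{Lm:binary}, it follows by cut from two sequents with the same properties, whose antecedents are shorter and have at least two formulae. Repeating this, and replacing formulae by equivalent ones in $R_n$, gives a parse tree in $G_n$.

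If $\delta(\Sigma)=0$, all the $G_n$ coincide, so $L(G)$ is context-free.

If $\delta(\Sigma)\le1$, then $G_n$ can be constructed in polynomial time. In the proof search for $A,B\to C$ or $A\to C$, each sequent consists of at most $3m$ disjoint subformula occurrences. There are polynomially many such sequents, and premises are smaller than conclusions, so dynamic programming applies. Context-free parsing with $G_{|w|}$ now decides $w\in L(G)$ in polynomial time.

Finally, suppose that $\delta(\Sigma)\le1$ and $L(G)=\COPY$. We use a standard counting argument \citep[cf.][]{Filmus}. Let $n\ge2$. For each $w\in\{0,1\}^n$, a parse tree of $ww$ in $G_{2n}$ has a node whose yield has length in $(n/2,n]$. Record its nonterminal and the position and length of its yield. If two words have the same record, their yields can be interchanged without leaving $\COPY$. A factor of $ww$ of length at most $n$ is determined by the remaining letters, so the two yields are equal. Thus each record belongs to at most $2^{n/2}$ words $w$, and there are at least $2^{n/2}$ records. This contradicts the polynomial size of $R_{2n}$.
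\end{proof}

\section{Synchronisation by Promotion}\label{S:sync}

\begin{theorem}\label{Th:sync}
Let $\Cc=\Ec=\varnothing$. If $\delta(\Sigma)\ge1$, then $\Lang$ contains a language whose intersection with some regular language has a non-semilinear Parikh image; in particular, $\Lang\ne\CFL$. If $\delta(\Sigma)\ge2$, then $\Lang$ contains an NP-complete language.
\end{theorem}

Promotion inspects the whole antecedent. One part of a sequent can therefore force a sequence of promotions that distant parts must survive, and this transmits information without moving any formula.

For a word $u=s_1\dots s_k$ of labels, write ${!}^uA$ for ${!}^{s_1}\dots{!}^{s_k}A$. A word $v=t_1\dots t_l$ \emph{covers} $u$, written $u\sqsubseteq v$, if $u=u_1\dots u_l$, where each $u_j$ is a possibly empty word of labels $\preceq t_j$. Repeated dereliction and promotion give two facts.
\begin{itemize}
\item[(P1)] If $u\sqsubseteq v$, then ${!}^vA\to{!}^uA$ is derivable.
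\item[(P2)] Let $A_1,\dots,A_k\to B$ be derivable and $u\in N_t^*$. For each $i$, either let $A_i'={!}^uA_i$ or, provided that $A_i$ begins with ${!}^t$, let $A_i'=A_i$. Then $A_1',\dots,A_k'\to{!}^uB$ is derivable.
\end{itemize}

To prove non-derivability we index variables by box words, much as prefixes are used in modal tableaux. For each variable $p$ and each $\alpha\in\Ic^*$ take a new variable $p_\alpha$. Polarity is as usual: the succedent is positive, antecedent formulae are negative, and polarity is reversed in the denominator of a division. The \emph{instances at $\alpha$} of a formula occurrence are the modality-free formulae defined as follows.
\begin{itemize}
\item The instance of $p$ is $p_\alpha$, and that of $\U$ is $\U$.
\item For a binary connective, combine instances at $\alpha$ of its arguments.
\item An instance of a positive ${!}^sA$ is an instance of $A$ at $\alpha s$.
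\item An instance of a negative ${!}^sA$ is an instance of $A$ at $\alpha u$, for any word $u$ of labels $\preceq s$. If $s\in\Wc$, it may also be $\U$.
\end{itemize}

\begin{lemma}\label{Lm:address}
Let $\Cc=\Ec=\varnothing$ and $\alpha\in\Ic^*$. The formulae of a derivable sequent can be replaced by instances at $\alpha$ so that the sequent remains derivable.
\end{lemma}

\begin{proof}
Induction on the derivation, for all $\alpha$ simultaneously. For a promotion with label $s$, apply the induction hypothesis at $\alpha s$. Since $s\preceq s_j$, an instance of the negative formula ${!}^{s_j}A_j$ at $\alpha s$ is also an instance at $\alpha$. For dereliction take $u=\eps$. Weakening becomes $(\U\to)$. The other rules are reapplied.
\end{proof}

Interpret modality-free formulae in the free group on the variables, with $A\BS B$ read as $A^{-1}B$ and $B\SL A$ as $BA^{-1}$. By induction on derivations, the two sides of a derivable sequent have the same value.

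\begin{lemma}\label{Lm:chain}
Let the generators of a free group be partially ordered. Suppose that
$$(x_1^{-1}y_1)\cdots(x_l^{-1}y_l)=x^{-1}y,$$
where all letters are generators and $x_i\le y_i$. After the factors with $x_i=y_i$ are deleted and the rest renumbered, we have $x=x_1$, $y_1=x_2$, \dots, $y_l=y$ (or $x=y$, if no factor remains). The same holds for $(x_1y_1^{-1})\cdots(x_ly_l^{-1})=xy^{-1}$.
\end{lemma}

\begin{proof}
After the deletion, merge neighbouring factors whenever $y_i=x_{i+1}$. Each merged factor still increases strictly, so we end with a reduced word. As it equals $x^{-1}y$, it has at most one factor. For the second claim, apply the automorphism that inverts all generators.
\end{proof}

Fix $t\in\Ic$ and variables $p,r,g$. For $u,v\in N_t^*$ and $(x,y)\in\{(p,p),(p,r),(r,r)\}$, put
$$Y(x,v,y)={!}^t(x\BS{!}^vy),\qquad Z(u)={!}^t(r\BS(g\SL{!}^ug)),\qquad F={!}^t(r\BS g).$$
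A \emph{block} is a sequence $y_0,Y(x_1,v_1,y_1),\dots,Y(x_l,v_l,y_l)$ with $y_0\in\{p,r\}$ and $l\ge0$. It \emph{accepts} $u$ if $x_j=y_{j-1}$ for all $j$, $y_l=r$, and $u\sqsubseteq v_1\dots v_l$.

\begin{lemma}\label{Lm:blocks}
Let $\Cc=\Ec=\varnothing$. Let $\Delta_0,\dots,\Delta_k$ be blocks, $u_1,\dots,u_k\in N_t^+$, and $\gamma_i=u_1\dots u_i$. Consider the sequent
$$\Delta_0,Z(u_1),\Delta_1,\dots,Z(u_k),\Delta_k,F\to g.$$
\begin{enumerate}
\item If each $\Delta_i$ accepts $\gamma_i$, the sequent is derivable.
\item If the sequent is derivable, each $\Delta_i$ accepts $\gamma_i$ after deletion of some (possibly none) of its $Y$-formulae.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply (P2) to the successive suffixes of an accepting block $\Delta_i$. This gives $\Delta_i\to{!}^{v_1\dots v_l}r$, and so $\Delta_i\to{!}^{\gamma_i}r$ by (P1). Next, the sequents
$$r,\ Z(u_{i+1}),\ {!}^{u_{i+1}}r,\ \dots,\ Z(u_k),\ {!}^{u_{i+1}\dots u_k}r,\ F\to g$$
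are derivable, by downward induction on $i$. For $i=k$ the sequent is $r,F\to g$. To pass from $i+1$ to $i$, apply (P2) with $u_{i+1}$, and then introduce $r,Z(u_{i+1})$ by $(\SL\to)$, $(\BS\to)$, and dereliction. Now take $i=0$ and use cut.

2. Apply Lemma~\ref{Lm:address} at $\eps$ and pass to the free group. Apart from the possible value $1$ when $t\in\Wc$, instances of $Y(x,v,y)$, $Z(u)$, and $F$ have the respective values
$$x_\beta^{-1}y_{\beta w}\ \ (w\sqsubseteq v),\qquad r_\beta^{-1}g_\beta g_{\beta u}^{-1},\qquad r_\beta^{-1}g_\beta.$$
Consider the total exponent of all generators $p_\beta$ and $r_\beta$. Each of the $k+1$ blocks contributes $1$, and the total must be $0$. Hence none of the $k+1$ formulae $Z(u_i)$ and $F$ has the value $1$. Let $\beta_0,\dots,\beta_k$ be their indices.

Erasing the $p$- and $r$-generators gives
$$\prod_{i=1}^k g_{\beta_{i-1}}g_{\beta_{i-1}u_i}^{-1}=g_\eps g_{\beta_k}^{-1}.$$
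By Lemma~\ref{Lm:chain}, with the prefix order, $\beta_i=\gamma_i$. Let $b_i$ be the value of $\Delta_i$ multiplied on the right by $r_{\gamma_i}^{-1}$. The full equation becomes
$$\prod_{i=0}^k g_{\gamma_i}^{-1}\,b_i\,g_{\gamma_i}=1.$$
The generators $g_{\gamma_i}$ are distinct and do not occur in the $b_j$. So there is no cancellation between nontrivial factors of this product, and every $b_i$ equals $1$.

Put $x_\beta\le y_{\beta'}$ if $\beta$ is a prefix of $\beta'$ and $(x,y)\ne(r,p)$. Lemma~\ref{Lm:chain}, applied to $b_i=1$, selects a subsequence of the $Y$-formulae of $\Delta_i$ that leads from $(y_0)_\eps$ to $r_{\gamma_i}$. Then $\gamma_i$ is the concatenation of their words $w$, and it is covered by the concatenation of their words $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:sync}]
Let $a,c\in N_t$ be incomparable. Then $(ac)^i\sqsubseteq(ac)^j$ if and only if $i\le j$. Give the letters $\mathtt r,\mathtt y,\mathtt z,\mathtt f$ the types $r$, $Y(r,ac,r)$, $Z(ac)$, $F$, and take the goal $g$. By Lemma~\ref{Lm:blocks}, the word
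$$\mathtt r\mathtt y^{m_0}\,\mathtt z\,\mathtt r\mathtt y^{m_1}\cdots\mathtt z\,\mathtt r\mathtt y^{m_k}\,\mathtt f$$
is generated if and only if $m_i\ge i$ for all $i$. The words of this shape form a regular language. Counting $\mathtt z$ and $\mathtt y$ in the generated ones gives the set $\{(k,M)\mid M\ge k(k+1)/2\}$, which is not semilinear.

Now let $c\in N_t$ be incomparable with two distinct labels $a,b\in N_t$. Encode bits by $[0]=acbc$ and $[1]=bcac$, and extend this homomorphically. For bit strings $\xi,\eta$ we have
\begin{equation}\label{Eq:code}
[\xi]\sqsubseteq[\eta]\text{ implies }|\xi|\le|\eta|,\text{ and if }|\xi|=|\eta|\text{ it implies }\xi=\eta.
\end{equation}
Indeed, none of $a,b,c$ lies above two adjacent letters of $[\xi]$, so each letter of $[\eta]$ covers at most one letter. If the lengths are equal, the comparison is letter by letter, and a differing bit would give $a\preceq b\preceq a$.

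Take the goal $g$ and give $\mathtt p,\mathtt r,\mathtt f$ the types $p,r,F$. Give $\mathtt z$ the types $Z([0])$ and $Z([1])$. Give each of the letters $\mathtt 0,\mathtt 1,\ast$ the four types $Y(p,[\theta],p)$ and $Y(r,[\theta],r)$, for $\theta\in\{0,1\}$. In addition, give $\mathtt 0$ the type $Y(p,[0],r)$ and $\mathtt 1$ the type $Y(p,[1],r)$.

We reduce satisfiability to the language of this grammar. Consider $l$ clauses in the variables $X_1,\dots,X_n$, none containing complementary literals. Form the word $w_0\,\mathtt z\,w_1\cdots\mathtt z\,w_{n+l}\,\mathtt f$ as follows. For $i\le n$, let $w_i=\mathtt r\,{\ast}^i$. Let $w_{n+j}$ be $\mathtt p$ followed by $n+j$ letters. The $i$-th of them is $\mathtt 1$ if clause $j$ contains $X_i$, is $\mathtt 0$ if it contains $\neg X_i$, and is $\ast$ otherwise.

A choice of types for the letters $\mathtt z$ is a bit string $\xi$ of length $n+l$. If the resulting sequent is derivable, Lemma~\ref{Lm:blocks} and \eqref{Eq:code} show that block $i$ needs all its $i$ formulae $Y$, and that they carry exactly the first $i$ bits of $\xi$. Block $n+j$ must pass from $p$ to $r$, which it can do only at a literal of clause $j$ made true by $\xi$. So the clauses are satisfiable.

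Conversely, extend a satisfying assignment to $\xi$, let every block carry the corresponding prefix of $\xi$, and pass from $p$ to $r$ at one true literal of each clause. The sequent is derivable by Lemma~\ref{Lm:blocks}. Thus the language is NP-hard. It belongs to NP by \citet[Section 8]{KKNS}.
\end{proof}

\section{Linear Time without Structural Rules}\label{S:ntime}

\begin{theorem}\label{Th:ntime}
Let $\Cc=\Ec=\varnothing$. Suppose that for some $t\notin\Wc$, some label $c\in N_t$ is incomparable with two distinct labels $a,b\in N_t$. Then $\NTIME(n)\subseteq\Lang$.
\end{theorem}

The previous section tests one covering. To test equality we need coverings in both directions, so we design a test that leaves the original types available for further tests.

Let $K\subseteq\Omega^+$. Call a pair of homomorphisms $\varphi,\psi\colon\Omega^*\to N_t^*$ \emph{separated on $K$} if either every word of $K$ has the form $xy$, or every word of $K$ has the form $yx$, where $\psi(x)=\varphi(y)=\eps$.

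\begin{lemma}\label{Lm:layers}
Let $\Cc=\Ec=\varnothing$ and $t\notin\Wc$. If $K$ is context-free and finitely many pairs $(\varphi_j,\psi_j)$ are separated on $K$, then
$$\{w\in K\mid\varphi_j(w)\sqsubseteq\psi_j(w)\text{ for all }j\}\in\Lang.$$
\end{lemma}

\begin{proof}
Take a modality-free grammar for $K$ and prefix each type with ${!}^t$. We add one \emph{layer} for each pair $(\varphi,\psi)$, using fresh variables $p,g$ each time. Suppose that the words of $K$ have the form $xy$. Replace each current type $T$ of a letter $\omega$ by $T'$, and the current goal $H$ by $H'$, where
\begin{align*}
X&={!}^t\bigl(g\SL{!}^{\varphi(\omega)}(g\SL T)\bigr),&
T'&={!}^t\bigl(p\BS(X\cdot{!}^{\psi(\omega)}p)\bigr),\\
F&={!}^t\bigl(p\BS(g\SL H)\bigr),&
H'&=(p\BS g)\SL F.
\end{align*}
If the words have the form $yx$, use the mirror image of these formulae, leaving $T$ and $H$ intact and reversing the words $\varphi(\omega)$ and $\psi(\omega)$. Reversing both words preserves $\sqsubseteq$, so the arguments for this case are symmetric.

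{\it Every word of the stated language is generated.} We proceed layer by layer; the initial grammar generates the word by dereliction. Let $w=xy$, with $\varphi(x)\sqsubseteq\psi(y)$. Fix types of its letters such that $T(w)\to H$ is derivable. Here $T(w)$ is the sequence of these types, and $X(\cdot)$ and $T'(\cdot)$ denote the corresponding sequences for any factor of $w$. Let $P$ be the product of the sequence $X(y),p$.

From $T(w)\to H$ we get $p,F,T(w)\to g$. If $\varphi(\omega)=\eps$, then $\Gamma,T\to g$ yields $X,\Gamma\to g$. Apply this to the letters of $y$, from last to first, and then use $(\cdot\to)$. We obtain $P,F,T(x)\to g$.

Do the same for the letters of $x$, but apply (P2) with $\varphi(\omega)$ to the intermediate sequent $\Gamma\to g\SL T$. All formulae other than the one containing $P$ begin with ${!}^t$ and are left unchanged. We obtain
$$X(x),\ {!}^{\varphi(x)}P,\ F\to g.$$

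Next, $p,T'(y)\to{!}^{\psi(y)}P$ is derivable, by induction on $y$. Let $y=\omega y_1$, let $X$ belong to $\omega$, and let $P_1$ be the product for $y_1$. The induction hypothesis and (P2) give $X,p,T'(y_1)\to{!}^{\psi(y_1)}(X\cdot P_1)$. Apply (P2) with $\psi(\omega)$ to get $X,{!}^{\psi(\omega)}p,T'(y_1)\to{!}^{\psi(y)}P$, and introduce $p,T'$.

By (P1) and cut, $X(x),p,T'(y),F\to g$ is derivable. For the letters of $x$ we have $T'={!}^t(p\BS(X\cdot p))$. Hence $p,T'(w),F\to g$ is derivable, and so is $T'(w)\to H'$.

{\it Every generated word $w$ lies in $K$.} No label in use allows a structural rule, so erasing all modalities preserves derivability. Translate the resulting sequent into cyclic linear logic, and substitute $\U$ for $p$ and $\bot$ for $g$ in every layer. There $\bot\SL A$ and $A\BS\bot$ are both equivalent to $A^\bot$. Hence $T'$ becomes equivalent to $T$, and $H'$ to $H$. So the translation of the underlying sequent of the grammar for $K$ is derivable. That sequent is therefore derivable too.

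{\it Every generated word $w=\omega_1\dots\omega_n$ satisfies the coverings.} Fix a layer. Apply Lemma~\ref{Lm:address}, pass to the free group, and erase all generators except the indexed $p$ and $g$ of this layer. When the variables of a later layer are erased, an instance of its $T'$ has the value of the enclosed instance of $T$, and likewise for $H'$ and $H$. The formulae of earlier layers get the value $1$. What remains is an equation
$$\prod_{i=1}^n\Bigl(p_{\alpha_i}^{-1}\;g_{\beta_i}\,g_{\beta_i\varphi(\omega_i)}^{-1}\;p_{\alpha_iu_i}\Bigr)=p_\gamma^{-1}\,g_\gamma\,g_\eta^{-1}\,p_\eta,\qquad u_i\sqsubseteq\psi(\omega_i).$$
Lemma~\ref{Lm:chain} for the $g$-generators gives $\eta=\gamma\varphi(w)$. For the $p$-generators it gives $\eta=\gamma u_1\dots u_n$. Hence $\varphi(w)=u_1\dots u_n\sqsubseteq\psi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:ntime}]
By \citet{BookGreibach}, every $L\in\NTIME(n)$ has the form $h(L_1\cap L_2\cap L_3)$, where the $L_i\subseteq\Delta^*$ are context-free and $h\colon\Delta^*\to\Af^*$ maps letters to letters.

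A \emph{coloured word} is a word over $\Delta\times\{1,2,3\}$. Let $\Omega$ consist of the triples $(i,x,z)$, where $i\in\{1,2,3\}$, $x\in\Af$, and $z$ is a coloured word of length at most $5$. For $w\in\Omega^*$, let $\mathrm{in}(w)$ and $\mathrm{wit}(w)$ be the concatenations of the second and of the third components.

Let $K$ consist of the words $w_1w_2w_3$ such that, for each $i$, the word $w_i$ is nonempty and has all first components equal to $i$, the colours in $\mathrm{wit}(w_i)$ are non-decreasing, and $\mathrm{wit}(w_i)$ with the colours removed lies in $L_i$. This language is context-free. Impose the equations
$$\mathrm{wit}(w_1)=\mathrm{wit}(w_2),\qquad\mathrm{wit}(w_2)=\mathrm{wit}(w_3),\qquad\mathrm{in}(w_j)=h_j(\mathrm{wit}(w_{j'}))\quad(j=1,2,3).$$
Here $j'$ is any fixed index different from $j$, and $h_j$ applies $h$ to the letters of colour $j$ and erases the others.

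If $w\in K$ satisfies the equations, then $\mathrm{in}(w)\in L$. Every word of $L$ of length $n\ge3$ arises in this way, since it can be cut into three parts of length at least $n/5$. The shorter words of $L$ can be added to $K$, written with fresh letters that both sides of all equations erase.

Each equation compares homomorphic images of two different parts $w_i$. Encode the letters of these images by distinct bit strings of equal positive length, and apply $[\,\cdot\,]$. By \eqref{Eq:code}, the equation is equivalent to two coverings, and both pairs of homomorphisms are separated on $K$. So Lemma~\ref{Lm:layers} applies. Finally, give each $x\in\Af$ all the types of all the letters that project to $x$.
\end{proof}

\section{Systems with Exchange}\label{S:exchange}

\begin{theorem}\label{Th:exchange}
If $\Cc=\varnothing$, then $\Lang\subseteq\BLIN$. If in addition $\Ec\ne\varnothing$, then $\Lang=\BLIN$.
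\end{theorem}

The theorem follows from the next two lemmas. In the first, each input letter carries a bounded number of formulae that encode rules. This device is due to \citet{Pshenitsyn} and is also used by \citet{Moot}. We add a mobile formula for the state and an encoding of branching. Correctness is proved with a phase model in the style of \citet{Girard}, chosen so that it also validates weakening.

\begin{lemma}
If $\Cc=\varnothing$ and $\Ec\ne\varnothing$, then $\BLIN\subseteq\Lang$.
\end{lemma}

\begin{proof}
Write ${!}$ for ${!}^s$, with a fixed $s\in\Ec$. Take a branching rewriting system and a constant $d$. Use its states and letters as variables, together with a new variable $f$. For a word $u$, let $A\cdot u$ be the product of $A$ and the letters of $u$. Put
$$H_q=({!}q\cdot\lambda)\BS(f\SL\rho).$$
The \emph{rule formulae} for a leaf, a rewriting rule, and a branching rule are, respectively,
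$$q_f\BS f,\qquad(q\cdot u)\BS({!}q'\cdot v),\qquad q\BS\bigl({!}q_2\SL(\lambda\cdot H_{q_1}\cdot\rho)\bigr).$$
The goal is $H_{q_0}$. The types of a letter $x$ are all the products $x\cdot{!}R_1\cdots{!}R_j$, where $0\le j\le d$ and the $R_i$ are rule formulae.

{\it From trees to derivations.} Suppose that $(q,w)$ has an accepting tree, and let $\Theta$ list the formulae ${!}R$ for its nodes. We show by induction that ${!}q,\Theta,w\to f$ is derivable. The leaf case is immediate. Otherwise let $R$ be the formula for the root, and let $\Theta_i$ be the lists for the subtrees.

For a rewriting step, use exchange to arrange the antecedent as $\Theta_1,x,{!}q,u,{!}R,y$. Dereliction and the left rules reduce the claim to $\Theta_1,x,{!}q',v,y\to f$. For a branching step at $x\lambda w'\rho y$, arrange the antecedent as
$$\Theta_2,\ x,\ {!}q,\ {!}R,\ \lambda,\ \Theta_1,\ w',\ \rho,\ y.$$
The claim reduces to $\Theta_1,w'\to H_{q_1}$ and $\Theta_2,x,{!}q_2,y\to f$. All these sequents follow from the induction hypothesis. For the root $(q_0,\lambda w\rho)$, distribute the at most $d|w|$ formulae of $\Theta$ among the letters of $w$.

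{\it From derivations to trees.} Consider the monoid $M=V^*\times\mathbb N^Q\times\mathbb N$, whose middle component is a multiset of states. Let $P\subseteq M$ consist of the triples $(w,z,k)$ such that either $|z|\ge2$, or $z$ is a single state $q$ and $(q,w)$ has an accepting tree with at most $k$ nodes. Define
$$\cl X=\{\mu\in M\mid\alpha X\beta\subseteq P\text{ implies }\alpha\mu\beta\in P,\text{ for all }\alpha,\beta\in M\}.$$
This is a closure operator with $(\cl X)(\cl Y)\subseteq\cl(XY)$, and $P$ is closed. So the closed sets form a model of the Lambek calculus, with product $\cl(XY)$, unit $\cl\{1\}$, and the set-theoretic divisions.

Let $J=\{\eps\}\times\mathbb N^Q\times\mathbb N$ and put ${!}X=\cl(X\cap J)$. Dereliction and promotion are sound because $J$ is a submonoid. Exchange is sound because $J$ is central. Weakening is sound because $PJ\subseteq P$, and hence $J\subseteq\cl\{1\}$. No other label occurs in our derivations. Interpret the variables by
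$$\sem x=\cl\{(x,0,0)\},\qquad\sem q=\cl\{(\eps,q,0)\},\qquad\sem f=P.$$
Then $\sem{{!}q}=\sem q$, and
\begin{equation}\label{Eq:Hq}
(w,z,k)\in\sem{H_q}\quad\text{implies}\quad(\lambda w\rho,\,z+q,\,k)\in P.
\end{equation}

We claim that $(\eps,0,1)\in\sem R$ for every rule formula $R$. For the leaf formula, this says that $(\eps,q_f,1)\in P$. For a rewriting rule it suffices that $(u,q,1)\in\cl\{(v,q',0)\}$. This is trivial in a context $\alpha,\beta$ that contains a state, and in any other context it follows by adding one node to a tree.

For a branching rule it suffices that
$$(\lambda w\rho,\,z+q,\,k+1)\in\cl\{(\eps,q_2,0)\}\quad\text{for all }(w,z,k)\in\sem{H_{q_1}}.$$
If $z\ne0$ or the context contains a state, the resulting triple has at least two states and lies in $P$. Otherwise \eqref{Eq:Hq} gives a tree for $(q_1,\lambda w\rho)$, and the context gives one for some $(q_2,xy)$. Joining them costs one node. This proves the claim.

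Consequently $(x,0,j)\in\sem{x\cdot{!}R_1\cdots{!}R_j}$. If the grammar generates $w$, then $(w,0,k)\in\sem{H_{q_0}}$ for some $k\le d|w|$, and \eqref{Eq:Hq} gives the required tree.
\end{proof}

For the converse we simulate proof search. A direct simulation may take quadratically many steps, because promotion inspects a whole antecedent and exchange may move a formula many times. We avoid both costs with counters.

\begin{lemma}
If $\Cc=\varnothing$, then $\Lang\subseteq\BLIN$.
\end{lemma}

\begin{proof}
Fix a grammar. Its finitely many subformulae will serve as letters. Call ${!}^sA$ \emph{mobile} if $s\in\Ec$. Regard an antecedent as a sequence $\Gamma$ of non-mobile formulae together with a multiset of mobile ones. The exchange rule then disappears, and the other rules, read from conclusion to premises, change as follows. Any mobile formula produced in the antecedent joins the multiset. Dereliction of a mobile ${!}^sA$ with $A$ non-mobile inserts $A$ anywhere in $\Gamma$. A two-premise rule divides the multiset arbitrarily.

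In this form, a derivation for a word of length $n$ has $N=O(n)$ nodes. Also, the number of antecedent formulae in any sequent is at most the number of nodes in its subderivation.

{\it The system.} The succedent is kept in the state. The string is $\Gamma$, between end markers, with a \emph{ledger} inserted in one of its gaps (the two ends count as gaps). For each subformula $D$, the ledger holds a counter $c_D$, intended to be the number of occurrences of $D$ in the antecedent. The multiset is represented only by these counters. The system uses markers that occur once in the string as the heads of a Turing machine. In particular, it can move the ledger past an adjacent letter in $O(1)$ steps, by deleting the letter at one end and inserting it at the other.

The system first chooses types for the input letters and counts them. Then it guesses inferences from the root upwards.
\begin{itemize}
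\item For a one-premise rule it makes the bounded change to $\Gamma$ and to the state. It decrements and increments the counters accordingly, never letting one become negative. For promotion with label $s$, it checks that $c_D=0$ for every $D$ not of the form ${!}^{s'}A$ with $s'\succeq s$.
\item For a two-premise rule it encloses in $\lambda,\rho$ the factor of $\Gamma$ that goes to the left premise. One end of this factor is at the principal formula, or at the left end marker for $(\to\cdot)$; the other is guessed. For a left rule it replaces the principal formula by its numerator (deleting it if the numerator is mobile) and decrements its counter. It then guesses a second ledger with nonnegative entries, written at some gap in a separate alphabet. It subtracts this ledger from the first, checks that no counter is negative, and branches. Each child checks that it has received a ledger and restores the standard alphabet and end markers. For a left rule, the right child increments the counter of the numerator.
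\item For an axiom it checks that the counters describe the antecedent of that axiom. It erases this antecedent, the ledger, and the markers, and enters $q_f$.
\end{itemize}

{\it Correctness.} The only concern is that the guessed counters of non-mobile formulae may be wrong, which would invalidate the test for promotion. Consider the difference between such a counter and the true count in $\Gamma$. At each simulated inference, the difference for the conclusion is the sum of the differences for the premises. At an accepted axiom it is zero. So it is zero throughout an accepting tree, and the tree describes a derivation.

{\it Size.} Given a derivation with $N$ nodes, let the old ledger always go to the premise with the larger subderivation. Each ledger then follows one path to an axiom. At each inference, every gap of a premise is at most one letter away from a gap inherited from the conclusion. Choose the positions of a ledger along its path starting from the axiom. It then needs $O(1)$ moves per inference, provided it is created in the first chosen gap.

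It remains to bound the arithmetic. Store each counter between its own markers, in binary with the digits $-1,0,1$ and no leading zeros. Its sign can be read at the leading end in $O(1)$ steps. Adding or subtracting an $\ell$-digit number takes $O(\ell)$ steps, apart from carrying beyond position $\ell$ and deleting leading zeros. Each such carry step except the last turns a nonzero digit into zero. The operation creates only $O(\ell)$ digits and $O(\ell)$ nonzero digits. Thus its amortised cost is $O(\ell)$.

If the smaller subderivation at a two-premise rule has $j$ nodes, the new counters are at most $j$. So this rule has amortised cost $O(1+\log j)$. At most $N/2^i$ nodes have two subtrees that both have size at least $2^i$. Hence the sum of $1+\lfloor\log_2j\rfloor$ over all two-premise rules is at most $\sum_{i\ge0}N/2^i=2N$. The accepting tree therefore has $O(n)$ nodes.
\end{proof}

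\begin{theorem}\label{Th:time}
$\NTIME(n)\subseteq\BLIN\subseteq\NTIME(n\log n)$.
\end{theorem}

\begin{proof}
For the first inclusion, write the tapes of the machine side by side, each with its own head marker. One machine step takes a bounded number of rewriting steps. On acceptance, erase the string.

For the second, we traverse an accepting tree depth first, using one string with brackets $[_q$ and $]$. The following steps may be applied to any factor of the string, with $x,y,w\in V^*$ and the corresponding rule of the system:
$$[_q\,xuy\,]\Rightarrow[_{q'}\,xvy\,],\qquad
[_q\,x\lambda w\rho y\,]\Rightarrow[_{q_2}\,x\,[_{q_1}\,\lambda w\rho\,]\,y\,],\qquad
[_{q_f}\,]\Rightarrow\eps.$$
Only the innermost pair of brackets can act. So $(q,w)$ has an accepting tree with $T$ nodes if and only if $[_q\,w\,]\Rightarrow^T\eps$.

Add two \emph{dummy} letters that occur in no rule: $\Diamond$, which we put in $V$, and $\blacksquare$, which we do not. Each step rewrites boundedly many letters, where we count the displayed brackets and $\lambda,\rho$ as rewritten. Every other letter matters only through whether it belongs to $V$.

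In a run $\sigma\Rightarrow^T\sigma'$, the letters of $\sigma$ that are never rewritten form $O(T)$ nonempty factors into which nothing is ever inserted. These factors contain all dummies already present, and they reappear in $\sigma'$ in the same order. Replace each of them, in both strings, by $\Diamond$ if it lies in $V^*$ and by $\blacksquare$ otherwise. We get strings $\tau,\tau'$ of length $O(T)$ with $\tau\Rightarrow^T\tau'$. The constant depends only on the system.

Conversely, suppose that $\tau,\tau'$ arise from $\sigma,\sigma'$ by replacing in this way a common sequence of factors that contains all dummies. A run $\tau\Rightarrow^T\tau'$ preserves the dummies and their order. Substituting the factors back gives $\sigma\Rightarrow^T\sigma'$.

This yields a nondeterministic procedure for verifying $\sigma\Rightarrow^T\sigma'$. If $T=1$, check directly. Otherwise guess the factors, compare them, and form $\tau$ and $\tau'$. Guess a middle string $\tau''$ of length $O(T)$, and verify recursively that
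$$\tau\Rightarrow^{\lfloor T/2\rfloor}\tau''\quad\text{and}\quad\tau''\Rightarrow^{\lceil T/2\rceil}\tau'.$$
Pending calls are kept on a stack, with $T$ in unary. The first call, with a guessed $T\le dn$, takes time $O(n)$ apart from recursion. Every later call takes time linear in its own $T$. There are $O(\log n)$ levels, each of total cost $O(n)$.
\end{proof}

\section{Conclusions and Future Work}\label{S:future}

Without contraction, all signatures give an NP-complete multiplicative calculus, but their grammars fall into the four cases of Theorem~\ref{Th:main}. Context-freeness holds exactly when there is no exchange and the degree is $0$. Unless $\mathrm P=\mathrm{NP}$, every fixed grammar can be parsed in polynomial time exactly when there is no exchange and the degree is at most $1$. By Corollary~\ref{Cor:mcs}, a mildly context-sensitive formalism cannot then be obtained by choosing the signature. It would require restrictions on the types or different rules.

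For signatures without exchange and of positive degree, we have given bounds on $\Lang$ but no exact description. When $\Wc=\varnothing$ and the degree is at least $2$, the bounds differ by a logarithmic factor in time. We do not know whether these classes equal $\BLIN$, or whether either inclusion of Theorem~\ref{Th:time} is strict.

Our use of Higman's lemma gives no bound on the size of the context-free grammar when weakening is present, and such a bound would be of interest. Another question is the corresponding classification for cyclic linear logic, where interpolants may contain both ${!}^s$ and ${?}^s$. Additive connectives lie outside the scope of this paper.

\end{document}
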